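\documentclass[a4paper,11pt]{llncs}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{tikz}

\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}[1]{\ensuremath{\mathrm{OPT}(#1)}}
\newcommand{\Vol}[1]{\ensuremath{\mathcal{A}(#1)}}
\newcommand{\scite}[1]{\textsuperscript{\cite{#1}}}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\begin{document}

\title{A Short Proof of the Absolute 2-Approximation for Two-Dimensional Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A given list of rectangles is to be packed, axis-parallel and without rotation, into as few unit squares as possible. Harren and van Stee, and independently Jansen, Pr\"adel and Schwarz, showed that twice the optimal number of squares can be achieved in polynomial time. We give a short proof of this theorem. It relies on the same knapsack scheme as the earlier proofs and on an asymptotic algorithm, and it replaces their case analyses by two elementary geometric observations.
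\end{abstract}

\section{Introduction}

An instance of two-dimensional bin packing is a list $I=\{r_1,\ldots,r_n\}$ of rectangles, called items, where $r_i$ has width $w_i\in(0,1]$ and height $h_i\in(0,1]$. The items have to be placed in unit squares, called bins, with their sides parallel to the axes and their interiors disjoint. They may not be rotated. We write $\Opt{I}$ for the least number of bins that suffices.

The \emph{asymptotic} approximation ratio compares an algorithm with $\Opt{I}$ as $\Opt{I}$ tends to infinity. Caprara\scite{Caprara} brought this ratio below 2, to $1.691\ldots+\eps$. Bansal, Caprara \& Sviridenko\scite{BCS} lowered it to $1.525\ldots+\eps$, and Bansal \& Khan\scite{BK} to $1.405\ldots+\eps$.

The \emph{absolute} ratio has to hold on every instance. It cannot be less than 2 unless $\mathcal{P}=\mathcal{NP}$, because Leung et al.\scite{Leung} proved that it is $\mathcal{NP}$-hard to recognize the instances that fit into one bin. Zhang\scite{Zhang} obtained the ratio 3. The ratio 2 was reached by Harren \& van Stee\scite{HvS} and independently by Jansen, Pr\"adel \& Schwarz\scite{JPS}; the five authors later published a joint journal version\scite{Joint}.

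Both proofs leave instances with a large optimum to an asymptotic algorithm, and both use a knapsack scheme\scite{BCJPS} that fills a box almost optimally. The difficulty lies in the items that this scheme leaves out. Their total area is tiny, but one of them may be almost as wide as a bin while another is almost as high. For $\Opt{I}=1$, Harren \& van Stee first settle the instances with few very wide or few very high items. For all others they derive an area bound by integration, prove a lemma on packing wide and high items in opposite corners, and distinguish four further cases, with Steinberg's algorithm\scite{Steinberg} as a subroutine. For a larger constant optimum they enumerate the large items and go through four more cases, some with subcases. Jansen, Pr\"adel \& Schwarz instead develop a separate algorithm that needs $\Opt{I}+2$ bins when the optimum is constant. The recent 2-approximation of Kar et al.\scite{Kar} for the related demand bin packing problem still treats $\Opt{I}=1$ by a case analysis modelled on that of Harren \& van Stee.

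\paragraph{Our contribution.} We prove the same theorem with one construction for $\Opt{I}=1$ and one for every larger constant optimum. Each calls the knapsack scheme once and packs what is left on shelves. The first rests on the observation that, after possibly exchanging the axes, every one-bin instance has few very wide items that are not also very high (Lemma~\ref{lem:orient}). The second rests on the observation that one of three explicit sets of items next to a cut can always be moved so as to free a vertical and a horizontal strip (Lemma~\ref{lem:cut}). The knapsack scheme and the asymptotic algorithm are the only results that we use without proof.

Several ingredients come from earlier work. The division by the size of the optimum is that of the two original proofs. Lemma~\ref{lem:margin} is essentially Lemma~1 of Harren \& van Stee\scite{HvS}, and the layout in Section~\ref{sec:one} adapts their first case. They also steer the knapsack scheme by raising profits, although for a different class of items. Cutting a strip into bins, with extra bins for the items that are cut, is folklore.

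\section{Tools and definitions}\label{sec:tools}

For a set $T$ of items, $\Vol{T}$, $w(T)$ and $h(T)$ denote the total area, width and height. Following Harren \& van Stee, we call an item \emph{$\gamma$-wide} if its width exceeds $1-\gamma$ and \emph{$\gamma$-high} if its height exceeds $1-\gamma$. The sets of these items are $W_\gamma$ and $H_\gamma$. For $\gamma=1/2$ we just say \emph{wide} and \emph{high}, and we put $H=H_{1/2}$. A box $(a,b)$ has width $a$ and height $b$. A line \emph{crosses} a packed item if it meets the interior of the item. Throughout the paper
\[
\delta=1/36 .
\]

The first result that we quote is due to Caprara\scite{Caprara}. Any algorithm with asymptotic ratio below 2 would serve equally well.

\begin{theorem}[Caprara]\label{thm:asym}
Two-dimensional bin packing has a polynomial-time algorithm with asymptotic ratio less than $1.7$. In particular, there is a constant $K\geq1$ such that this algorithm uses at most $2\,\Opt{I}$ bins whenever $\Opt{I}>K$.
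\end{theorem}

The second is the knapsack scheme of Bansal et al.\scite{BCJPS}, in the form in which Harren \& van Stee also quote it.

\begin{theorem}[Bansal, Caprara, Jansen, Pr\"adel \& Sviridenko]\label{thm:knap}
Fix $\rho\geq1$ and $\eps>0$. Given items with profits $p_i\in[w_ih_i,\rho\, w_ih_i]$, one can pack in polynomial time a subset of profit at least $(1-\eps)P^*-\eps$ into one bin, where $P^*$ is the largest profit of a subset that fits into one bin.
\end{theorem}

\begin{corollary}\label{cor:knap}
Fix $k\geq 1$. Given $a\in[0,k]$ and items with profits $p_i\in[w_ih_i,10\,w_ih_i]$, one can find in polynomial time a packing of a subset into the box $(a,1)$ whose profit is within $\delta$ of the maximum.
\end{corollary}

\begin{proof}
We may assume $a>0$. Discard the items of width greater than $a$, divide all widths and profits by $a$, and apply Theorem~\ref{thm:knap} with $\rho=10$ and $\eps=\delta/(11k)$. In the scaled instance $P^*\leq10$, so at most $11\eps$ is lost. In the original instance the loss is at most $11\eps a\leq\delta$. \qed
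\end{proof}

We also need two elementary facts, both of which hold as well with the axes exchanged. The first is the bound of Coffman et al.\scite{CGJT} for Next Fit Decreasing Height.

\begin{lemma}\label{lem:shelf}
A set $T$ of items of width at most $a$ and height at most $b$ can be packed in polynomial time into the box $(a,\;b+2\Vol{T}/a)$.
\end{lemma}

\begin{proof}
Place the items from left to right on shelves of width $a$, in order of non-increasing height, and start a new shelf whenever the next item does not fit. Let $s_j$ be the height of shelf $j$, so that $s_1\leq b$. The items on shelf $j$ and the first item on shelf $j+1$ have total width more than $a$, and each has height at least $s_{j+1}$. Their area therefore exceeds $as_{j+1}$. Summing over $j$ counts each item at most twice, so $a\sum_{j\geq2}s_j\leq2\Vol{T}$. \qed
\end{proof}

\begin{observation}\label{obs:gaps}
If some items are packed in a box $(a,b)$ and the union of their projections to the $y$-axis has length $m$, then deleting the empty horizontal slabs and closing the gaps packs them into the box $(a,m)$.
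\end{observation}

\section{The algorithm: Overview}

By Theorem~\ref{thm:asym} it is enough to pack an instance with $\Opt{I}=k\leq K$ into $2k$ bins. We use Corollary~\ref{cor:knap} to pack all items except a set $L$ of small area into $2k-1$ bins. It then remains to find room for $L$.

For $k=1$ we make sure that $L$ fits into a bin of its own. To this end we pack the very high items by hand, and we give the other high items an increased profit so that few of them end up in $L$. For $k\geq2$ we need no control over $L$ beyond its area, because the bins already filled can be rearranged to make room for it.

\paragraph{Organisation.} Section~\ref{sec:one} deals with $k=1$ and Section~\ref{sec:const} with $k\geq2$. The two are independent of each other. Section~\ref{sec:all} combines them with the asymptotic algorithm.

\section{Instances that fit into one bin}\label{sec:one}

In this section $\Opt{I}=1$.

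\subsection{Choosing the orientation}

Very wide items of large total height force all very high items to the sides of the bin, where there is little room. The next lemma makes this precise.

\begin{lemma}\label{lem:orient}
We have $h(W_\delta\setminus H_{2\delta})\leq2\delta$ or $w(H_\delta\setminus W_{2\delta})\leq2\delta$.
\end{lemma}

\begin{proof}
Fix a packing of $I$ in $[0,1]^2$. Every line $x=\xi$ with $\delta\leq\xi\leq1-\delta$ crosses all items of $W_\delta$. If one of these lines also crosses an item $r_i\in H_{2\delta}$, then $h(W_\delta\setminus H_{2\delta})\leq1-h_i<2\delta$.

Otherwise each item of $H_{2\delta}$ lies in $[0,\delta]\times[0,1]$ or in $[1-\delta,1]\times[0,1]$. The line $y=1/2$ crosses all these items, so $w(H_{2\delta})\leq2\delta$. Since $H_\delta\subseteq H_{2\delta}$, the second inequality follows. \qed
\end{proof}

The two inequalities turn into each other when width and height are exchanged in every item. If the first one fails, we make this exchange, pack the new instance, and reflect each bin in its diagonal. This gives a packing of $I$ in which no item is rotated. So from now on we assume
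\begin{equation}\label{eq:orient}
h(W_\delta\setminus H_{2\delta})\leq2\delta .
\end{equation}

\subsection{Filling the two bins}

Let $T=H_{2\delta}$. In a packing of $I$ the line $y=1/2$ crosses all items of $T$, so $w(T)\leq1$. We first show that little is lost by putting these items next to each other.

\begin{lemma}\label{lem:margin}
There is a set $M\subseteq I\setminus H$ with $\Vol{M}\leq4\delta$ such that $I\setminus(T\cup M)$ fits into the box $(1-w(T),1)$.
\end{lemma}

\begin{proof}
In a packing of $I$, let $M$ consist of the items contained in $[0,1]\times[0,2\delta]$ or in $[0,1]\times[1-2\delta,1]$. Their area is at most $4\delta$ and none of them is high. Each item of $T$ reaches from below $y=2\delta$ to above $y=1-2\delta$, so every item that lies above or below it belongs to $M$. Hence the projections of the items of $I\setminus(T\cup M)$ to the $x$-axis avoid intervals of total length $w(T)$. Now apply Observation~\ref{obs:gaps} with the axes exchanged. \qed
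\end{proof}

\begin{figure}[tbp]
\centering
\begin{tikzpicture}
\draw[fill=black!15] (0,0) rectangle (0.8,3.2);
\draw (0,0) rectangle (3.2,3.2);
\node at (0.4,1.6) {$T$};
\node at (2,1.6) {knapsack};
\draw[fill=black!15] (5,0) rectangle (8.2,0.8);
\draw[fill=black!30] (5,0.8) rectangle (5.6,3.2);
\draw (5,0) rectangle (8.2,3.2);
\node at (6.6,0.4) {$L_1$};
\node at (5.3,2) {$L_2$};
\node at (6.9,2) {$L_3$};
\node[left] at (5,0.4) {$2\delta$};
\node[above] at (5.3,3.2) {$\delta$};
\end{tikzpicture}
\caption{The two bins for an instance with $\Opt{I}=1$ (not to scale).\label{fig:two}}
\end{figure}

\begin{lemma}\label{lem:one}
An instance $I$ with $\Opt{I}=1$ can be packed into two bins in polynomial time.
\end{lemma}

\begin{proof}
Place the items of $T$ side by side at the left of the first bin (see Figure~\ref{fig:two}). Give each item of $I\setminus T$ the profit $10\,w_ih_i$ if it is high and $w_ih_i$ if it is not. Apply Corollary~\ref{cor:knap} to these items and the free box $(1-w(T),1)$, and let $L$ be the set of items that remain unpacked.

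The packing of Lemma~\ref{lem:margin} omits only $M$, whose profit is $\Vol{M}\leq4\delta$. So the profit of $L$ is at most $5\delta$, which gives
\begin{equation}\label{eq:left}
\Vol{L}\leq5\delta\qquad\text{and}\qquad w(L\cap H)\leq2\Vol{L\cap H}\leq2\cdot\frac{5\delta}{10}=\delta .
\end{equation}
Moreover $L$ contains no item of $T=H_{2\delta}$. We split $L$ into three sets and pack them into disjoint regions of the second bin.
\begin{enumerate}
\item The set $L_1=L\cap W_\delta$ has total height at most $2\delta$ by~(\ref{eq:orient}). We stack it in $[0,1]\times[0,2\delta]$.
\item The items of $L_2=(L\cap H)\setminus L_1$ have height at most $1-2\delta$, and their total width is at most $\delta$ by~(\ref{eq:left}). We place them side by side in $[0,\delta]\times[2\delta,1]$.
\item The items of $L_3=L\setminus(L_1\cup L_2)$ have width at most $1-\delta$ and height at most $1/2$. By Lemma~\ref{lem:shelf} and~(\ref{eq:left}) we can pack them into a box of width $1-\delta$ and height
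\[
\frac12+\frac{10\delta}{1-\delta}=\frac{11}{14}<1-2\delta ,
\]
and hence into $[\delta,1]\times[2\delta,1]$.
\end{enumerate}
All items are now packed. \qed
\end{proof}

\section{Instances that fit into a constant number of bins}\label{sec:const}

For $k\geq2$ we treat the $k$ bins as a single box $(k,1)$. The following lemma turns any packing of this box into a packing of $2k$ bins with room to spare in both directions.

\begin{lemma}\label{lem:cut}
Let $k\geq2$ be an integer. Given a packing of items in $[0,k]\times[0,1]$, we can repack them in polynomial time into $2k$ bins so that one bin contains an empty box $(1/4,1)$ and another bin contains an empty box $(1,1/3)$.
\end{lemma}

\begin{proof}
For $j=1,\ldots,k$, let $B_j$ be the set of items contained in $[j-1,j]\times[0,1]$. We regard this square as their bin. For $j=1,\ldots,k-1$, let $C_j$ be the set of items crossed by the line $x=j$. We put them into a bin of their own, keeping their vertical positions and aligning them with its left side. As no item has width greater than 1, every item belongs to exactly one of these $2k-1$ sets. One bin is still empty.

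With respect to the given packing, define
\begin{align*}
X_1&=\{r\in B_1\mid \text{the right side of $r$ is at some $x>3/4$}\},\\
X_2&=\{r\in B_2\mid \text{the left side of $r$ is at some $x<5/4$}\},\\
X_3&=\{r\in C_1\mid \text{$r$ is wide}\}.
\end{align*}
No horizontal line crosses an item from each of the three sets. Indeed, on such a line the item from $X_3$ would lie between the other two, hence between $x=3/4$ and $x=5/4$, and so it would not be wide. The projections of $X_1$, $X_2$ and $X_3$ to the $y$-axis therefore have lengths that sum to at most 2, and for some $X_i$ the length is at most $2/3$.

Move this set $X_i$ to the empty bin. By Observation~\ref{obs:gaps} it needs only height $2/3$ there, which leaves an empty box $(1,1/3)$. In the bin from which it was taken, an empty box $(1/4,1)$ appears: the right quarter of $B_1$, the left quarter of $B_2$, or the right quarter of $C_1$, for $i=1,2,3$ respectively. \qed
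\end{proof}

\begin{lemma}\label{lem:const}
For every fixed $k\geq2$, an instance $I$ with $\Opt{I}=k$ can be packed into $2k$ bins in polynomial time.
\end{lemma}

\begin{proof}
All of $I$ fits into the box $(k,1)$. So Corollary~\ref{cor:knap}, with profits equal to areas, packs all items into this box except a set $L$ with $\Vol{L}\leq\delta$. Apply Lemma~\ref{lem:cut} to this packing.

The items of $L$ with $h_i\leq w_i$ have height at most $\sqrt\delta$. By Lemma~\ref{lem:shelf} we can pack them into a box of width 1 and height $\sqrt\delta+2\delta=2/9$, and hence into the empty box $(1,1/3)$. Symmetrically, the other items of $L$ can be packed into a box $(2/9,1)$, and hence into the empty box $(1/4,1)$. \qed
\end{proof}

\section{The complete algorithm}\label{sec:all}

The value of $\Opt{I}$ is not known to the algorithm, so it tries every possibility. It runs the algorithm of Theorem~\ref{thm:asym}, the algorithm of Lemma~\ref{lem:one}, and the algorithm of Lemma~\ref{lem:const} for each $k=2,\ldots,K$. A run is abandoned if some items do not fit into the region intended for them. Among the packings produced, one with the fewest bins is returned.

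There are constantly many runs, and each takes polynomial time on any input. If $\Opt{I}>K$, the first run uses at most $2\,\Opt{I}$ bins. If $\Opt{I}\leq K$, the run designed for this value succeeds and uses at most $2\,\Opt{I}$ bins. This proves the theorem of Harren \& van Stee and of Jansen, Pr\"adel \& Schwarz.

\begin{theorem}
There is a polynomial-time algorithm that packs every instance $I$ of two-dimensional bin packing, without rotations, into at most $2\,\Opt{I}$ bins.
\end{theorem}

As in the earlier proofs, the degree of the polynomial is inherited from Theorems~\ref{thm:asym} and~\ref{thm:knap}. Outside these two subroutines, the algorithm only sorts items and translates them.

\end{document}
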